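\documentclass[10pt,oneside]{amsart}

\usepackage{amssymb,amsmath,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\WI}[1]{\mathrm{W}_{#1}\mathrm{I}}
\newcommand{\WH}{\mathrm{W}_2\mathrm{H}}
\newcommand{\PI}{\mathrm{PI}}
\newcommand{\Lya}{\mathrm{Lya}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Dimension-free characterizations of $\WI2$]{Dimension-free characterizations of quadratic transportation-information inequalities}
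\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Y. Liu showed that the transportation-information inequality $\WI2$ on a weighted Riemannian manifold is equivalent to a Lyapunov condition, with constants that deteriorate in high dimension. We strengthen this theorem in three ways, with no assumption on the curvature.
\begin{enumerate}
\item The inequality $\WI1$ already implies $\WI2$. The best constants $C_1$, $C_2$ and the Poincar\'e constant $C_P$ satisfy $\max\{C_1,C_P\}\le C_2\le C_1+C_P$, and neither coefficient in the sum can be lowered.
\item A Lyapunov condition for centered Lipschitz functions, together with the spectral gap, determines $C_2$ within a factor $2$.
\item Multiplying the measure by a density of logarithmic oscillation $\log M$ multiplies $C_2$ by at most $2M$.
\end{enumerate}
\end{abstract}

\maketitle

\allowdisplaybreaks

\section{Introduction}

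Transportation-information inequalities, introduced by Guillin-L\'eonard-Wu-Yao \cite{GLWY}, control the deviations of time averages of a reversible Markov process. The quadratic inequality $\WI2$ is the one that tensorizes without loss. It follows from the log-Sobolev inequality and implies Talagrand's inequality $\WH$, see \cite{GLWY,GLWW}. It has recently been used for Coulomb gases \cite{GLNW} and in variational inference \cite{CCP}, where the behavior of the constant in high dimension matters. We study three questions about this constant.

We first fix the setting. Let $E$ be a connected complete Riemannian manifold of dimension at least one, with distance $d$, and let $\mu=e^{-V}\mathrm{d}x$ be a probability measure on $E$. We only ask that $V$ be locally bounded, so that our class of measures is closed under bounded perturbations. Write $\mu(f)=\int f\dd\mu$, $\|f\|^2=\mu(f^2)$ and
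\[ \EE(f,g)=\int\nabla f\cdot\nabla g\dd\mu,\quad \EE[f]=\EE(f,f),\quad \DD=\{f\in H^1_{\rm loc}(E):\ \|f\|^2+\EE[f]<\infty\}. \]
By completeness $C_c^\infty(E)$ is dense in $\DD$. The generator of $\EE$ is denoted by $\LL$, and equals $\Delta-\nabla V\cdot\nabla$ when $V\in C^1$. The information $I(\nu|\mu)$ of a probability measure $\nu$ is $\EE[f]$ if $\nu=f^2\mu$ with $f\in\DD$, and $\infty$ otherwise. With $W_p$ the $L^p$ Wasserstein distance, we consider
\begin{align}
 W_p(\nu,\mu)^2&\le 4C^2 I(\nu|\mu)\quad\text{for all }\nu, \tag{$\WI{p}(C)$}\\
 \Var_\mu(f)&\le C\,\EE[f]\quad\text{for all }f\in\DD. \tag{$\PI(C)$}
\end{align}
The best constants in $\WI1$, $\WI2$ and $\PI$ are denoted by $C_1$, $C_2$ and $C_P$. This is the normalization of \cite{GLWY}, in which all three equal $1$ for the standard Gaussian measure. (The paper \cite{Liu17} writes $2C$ for our $4C^2$.)

A \emph{Lyapunov function} is a positive $W\in H^1_{\rm loc}(E)$ such that $W^{-1}$ is locally bounded. The inequality $\LL W\le\Phi W$ means that $\int(\nabla W\cdot\nabla g+\Phi Wg)\dd\mu\ge0$ for every compactly supported $g\in\DD$ with $g\ge0$. Fix $x_0\in E$ and put $d_0=d(\cdot,x_0)$. Cattiaux-Guillin-Wu \cite{CGW} deduced $\WH$ from the condition
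\begin{equation}\label{eqLya}
 \LL W\le(-cd_0^2+b)W\qquad\text{for some } c>0,\ b\ge0,
\end{equation}
and Liu identified its exact strength.

\begin{theorem}[{\cite[Theorem 1.3]{Liu17}}]\label{thmLiu}
For $V\in C^1$, one has $C_2<\infty$ if and only if some Lyapunov function satisfies \eqref{eqLya}.
\end{theorem}

A second proof of sufficiency appears in \cite{Liu20}. The weaker inequality $\WI1$ has its own criteria \cite{GLWY,GLWW}. The closest link between the two that we know is due to Lacker-Yeung \cite{LY}: $\WI2(C)$ holds if and only if \emph{every} power $\mu^{\otimes n}$ satisfies $\WI1(C)$.

\begin{question}\label{q1}
Does $\WI1$ for $\mu$ alone imply $\WI2$? If so, how do the constants compare?
\end{question}

The bounds on $C_2$ in \cite{Liu17,Liu20} involve $b/c$. This ratio is at least $\mu(d_0^2)$, hence at least $n$ for the standard Gaussian measure on $\RR^n$, although $C_2=1$ there.

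\begin{question}\label{q2}
Is there a Lyapunov condition that determines $C_2$ up to a universal factor?
\end{question}

The same quantity enters the proof in \cite[Theorem 1.4]{Liu17} that $\WI2$ survives bounded perturbations. In contrast, the perturbation results for the log-Sobolev inequality \cite{HS} and for $\WH$ \cite{GRS} do not see the dimension.

\begin{question}\label{q3}
Does $\WI2$ obey a dimension-free Holley-Stroock principle?
\end{question}

\bigskip

All three answers are positive. We begin with the qualitative statement.

\begin{theorem}\label{thmQual}
The following are equivalent:
\begin{enumerate}
\item $\mu$ satisfies $\WI2(C)$ for some $C$.
\item $\mu$ satisfies $\WI{p}(C)$ for some $p\in[1,2]$ and some $C$.
\item Some Lyapunov function satisfies \eqref{eqLya}.
\end{enumerate}
In that case \eqref{eqLya} can be achieved with any $c<1/(4C_1^2)$.
\end{theorem}

Neither the range $p\le2$ nor the bound on $c$ can be extended (Example \ref{exGauss}). In our normalization, the construction in \cite{Liu17} gives $c=1/(32C_2^2)$. Our main result is the quantitative form of Theorem \ref{thmQual}.

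\begin{theorem}\label{thmMain}
For every $(E,\mu)$ as above,
\[ \max\{C_1,C_P\}\ \le\ C_2\ \le\ C_1+C_P. \]
\end{theorem}

The lower bound is known \cite{GLWY}. For Question \ref{q2}, let $\Lip_0$ be the set of $\mu$-integrable $1$-Lipschitz functions of mean zero. We say that $\Lya(C)$ holds if for each $\varphi\in\Lip_0$ there is a Lyapunov function $W$ with
\begin{equation}
 \LL W\le\Big(-\frac{\varphi^2}{4C^2}+\frac1{2C}\Big)W. \tag{$\Lya(C)$}
\end{equation}

\begin{theorem}\label{thmLya}
$\WI1(C)$ implies $\Lya(C)$. Moreover,
\[ \WI2(C)\ \Longrightarrow\ \Lya(C)\text{ and }\PI(C)\ \Longrightarrow\ \WI2(2C). \]
\end{theorem}

By Theorem \ref{thmMain}, criteria for $\WI1$ that also give a spectral gap become criteria for $\WI2$. Here is an example. Its hypothesis is the dual form of exponential contraction in $W_1$.

\begin{corollary}\label{corContr}
Suppose that $\|e^{t\LL}g\|_{\Lip}\le Ke^{-\kappa t}\|g\|_{\Lip}$ for all $t>0$ and all bounded Lipschitz $g$, where $\kappa>0$. Then $C_2\le(K+1)/\kappa$. If also $V\in C^1$, then $W_2(\nu,\mu)^2\le 2\kappa^{-1}(K+1)H(\nu|\mu)$ for all $\nu$, where $H$ is the relative entropy.
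\end{corollary}

The next theorem answers Question \ref{q3}.

\begin{theorem}\label{thmStable}
Let $\tilde\mu=\omega\mu$ be a probability measure with $\sup\omega\le M\inf\omega$. Then
\[ C_2(\tilde\mu)\le M\big(C_1(\mu)+C_P(\mu)\big)\le2M\,C_2(\mu). \]
\end{theorem}

One might hope that $C_2=\max\{C_1,C_P\}$, or at least that $C_2^2\le C_1^2+C_P^2$. Both are false, and the size of the gap can be found exactly when $C_P/C_1$ is small.

\begin{theorem}\label{thmSharp}
\begin{enumerate}
\item If $C_2\le\alpha C_1+\beta C_P$ holds for all $(E,\mu)$ with $C_2<\infty$, then $\alpha\ge1$ and $\beta\ge1$. The linear growth in $M$ in Theorem \ref{thmStable} is also optimal.
\item If $C_P\le C_1<\infty$, then
\[ C_2\le C_1+\Big(\frac14+2\Big(\frac{C_P}{C_1}\Big)^{1/3}\Big)C_P. \]
There are measures on $\RR$ for which $C_P/C_1\to0$ and $(C_2-C_1)/C_P\to\frac14$.
\end{enumerate}
\end{theorem}

We do not determine the best bound on $C_2$ at each fixed ratio $C_P/C_1$, nor whether the factor $2$ in Theorem \ref{thmStable} can be replaced by $1$.

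Section \ref{secEquiv} proves Theorems \ref{thmQual}--\ref{thmLya} and Corollary \ref{corContr}. Theorem \ref{thmStable} is proved in Section \ref{secStable} and Theorem \ref{thmSharp} in Section \ref{secSharp}.

\section{Equivalence of $\WI1$, $\WI2$ and the Lyapunov conditions}\label{secEquiv}

The proof has three ingredients. A localization turns $\WI1$ into a sharp Hardy inequality. The $W_1$-optimal coupling turns this into $\WI2$ with an additive defect. A ground state argument then removes the defect.

We start with the classical Allegretto-Piepenbrink principle (see \cite[Chapter 2]{CFKS}), whose proof we recall in our setting. Its first half is the computation of \cite{BBCG}.

\begin{lemma}\label{lemAP}
Let $\Phi$ be continuous on $E$. A Lyapunov function with $\LL W\le\Phi W$ exists if and only if
\begin{equation}\label{eqForm}
 \EE[f]+\int\Phi f^2\dd\mu\ge0\qquad\text{for all }f\in C_c^\infty(E).
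\end{equation}
If $\Phi$ is bounded above, then \eqref{eqForm} extends to all $f\in\DD$.
\end{lemma}

\begin{proof}
Given $W$, test $\LL W\le\Phi W$ against $f^2/W$ and use $\nabla W\cdot\nabla(f^2/W)\le|\nabla f|^2$.

Conversely, let $u_n\ge0$ be the first Dirichlet eigenfunction of $-\LL+\Phi$ on the ball $B(x_0,n)$. The eigenvalues $\lambda_n$ are nonincreasing, and nonnegative by \eqref{eqForm}. By H\"older regularity and the Harnack inequality \cite[Theorems 8.20 and 8.22]{GT}, $u_n$ is continuous and positive. After normalizing $u_n(x_0)=1$, both $u_n$ and $u_n^{-1}$ are bounded on each compact set, uniformly for large $n$. The Caccioppoli inequality then bounds $u_n$ in $H^1_{\rm loc}$. Any weak limit point $W$ is a Lyapunov function with $(-\LL+\Phi)W=(\lim\lambda_n)W\ge0$.

The last assertion follows from density and Fatou's lemma.
\end{proof}

For $\varphi\in\Lip_0$ and $f\in\DD$ with $\varphi f^2\in L^1(\mu)$, the inequality $\WI1(C)$ applied to $f^2\mu/\|f\|^2$ gives
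\begin{equation}\label{eqW1}
 \Big|\int\varphi f^2\dd\mu\Big|\le2C\|f\|\,\EE[f]^{1/2}.
\end{equation}

\begin{lemma}\label{lemVar}
If $\min\{C_1,C_P\}<\infty$, then all Lipschitz functions belong to $L^2(\mu)$, and
\[ \sigma^2:=\sup_{\varphi\in\Lip_0}\mu(\varphi^2)\le\min\{C_1,C_P\}. \]
\end{lemma}

\begin{proof}
Let $\varphi\in\Lip_0$ be bounded. Clearly $\mu(\varphi^2)\le C_P$. Taking $f=1+\varepsilon\varphi$ in \eqref{eqW1} and letting $\varepsilon\to0$ gives $\mu(\varphi^2)\le C_1$. For an unbounded $1$-Lipschitz function, truncate and apply monotone convergence to $\frac12\iint(\varphi(x)-\varphi(y))^2\dd\mu\dd\mu$.
\end{proof}

Next we use a continuous version of the IMS localization formula (see \cite[Chapter 3]{CFKS}). Given a $1$-Lipschitz $\varphi$, $f\in\DD$ and $\tau>0$, set
\begin{equation}\label{eqLoc0}
 f_s=f\,\chi(\varphi-s)\in\DD\quad(s\in\RR),\qquad \chi(u)=(2\pi\tau)^{-1/4}e^{-u^2/(4\tau)}.
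\end{equation}
Here $\chi^2$ is the centered Gaussian density of variance $\tau$, while $\int\chi\chi'=0$ and $\int\chi'^2=1/(4\tau)$. Hence almost everywhere on $E$,
\begin{equation}\label{eqLoc}
\begin{gathered}
 \int_\RR f_s^2\dd s=f^2,\qquad \int_\RR(2s\varphi-s^2)f_s^2\dd s=(\varphi^2-\tau)f^2,\\
 \int_\RR|\nabla f_s|^2\dd s\le|\nabla f|^2+\frac{f^2}{4\tau}.
\end{gathered}
\end{equation}

\begin{lemma}\label{lemHardy}
Under $\WI1(C)$, for all $\varphi\in\Lip_0$ and $f\in\DD$,
\begin{equation}\label{eqHardy}
 \int\varphi^2f^2\dd\mu\le4C^2\EE[f]+2C\|f\|^2.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to treat $f\in C_c^\infty(E)$. By \eqref{eqW1},
\[ \int(2s\varphi-s^2)f_s^2\dd\mu\le4C|s|\,\|f_s\|\,\EE[f_s]^{1/2}-s^2\|f_s\|^2\le4C^2\EE[f_s]. \]
Integrating in $s$ with \eqref{eqLoc}, we get
\[ \int\varphi^2f^2\dd\mu\le4C^2\EE[f]+\Big(\tau+\frac{C^2}{\tau}\Big)\|f\|^2. \]
Now choose $\tau=C$.
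\end{proof}

The usual bound on $W_2$ through the distance to a point costs a factor depending on the dimension. We replace that distance by a Kantorovich potential for $W_1$. For the entropy, defective quadratic inequalities were obtained from concentration in \cite{GRS2}.

\begin{lemma}\label{lemCoupling}
Let $\nu,\rho$ be probability measures with finite second moments. There is a $1$-Lipschitz function $\varphi$, to which any constant may be added, such that
\begin{equation}\label{eqCoup1}
 W_2(\nu,\rho)\le\nu(\varphi^2)^{1/2}+\rho(\varphi^2)^{1/2}.
\end{equation}
If the constant is chosen so that $\rho(\varphi)=0$, then also
\begin{equation}\label{eqCoup2}
 W_2(\nu,\rho)^2\le\nu(\varphi^2)+\rho(\varphi^2)+2\rho(\varphi^2)^{1/2}\big(\nu(\varphi^2)-W_1(\nu,\rho)^2\big)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
By Kantorovich-Rubinstein duality \cite[Theorem 5.10]{Villani}, there are a coupling $\pi$ of $\nu,\rho$ that is optimal for $W_1$ and a $1$-Lipschitz $\varphi$ with $d(x,y)=\varphi(x)-\varphi(y)$ for $\pi$-almost all $(x,y)$. Thus
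\[ W_2(\nu,\rho)^2\le\int(\varphi(x)-\varphi(y))^2\dd\pi, \]
and \eqref{eqCoup1} is Minkowski's inequality. If $\rho(\varphi)=0$, then $\nu(\varphi)=W_1(\nu,\rho)$ and
\[ \int\varphi(x)\varphi(y)\dd\pi=\int(\varphi(x)-\nu(\varphi))\varphi(y)\dd\pi. \]
The Cauchy-Schwarz inequality gives \eqref{eqCoup2}.
\end{proof}

The last lemma is the key step. It reduces $\WI2$ to densities $w^2$ with $w$ in
\[ \DD_0=\{w\in\DD:\ \mu(w)=0\}, \]
and so plays the role that Rothaus' lemma \cite{Rothaus} plays for the log-Sobolev inequality. Liu \cite{Liu20} proved a reduction of this kind, which in the notation below gives $C_2^2\le2A^2+24C_P^2$. Theorem \ref{thmMain} needs both coefficients equal to $1$. Our argument draws on the Hamilton-Jacobi method of \cite{BGL} and on the idea of excluding critical points from \cite{FGJ}.

\begin{lemma}\label{lemTight}
Suppose that $C_P<\infty$ and that
\begin{equation}\label{eqA}
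 W_2(w^2\mu,\mu)^2\le4A^2\EE[w]\qquad\text{for all }w\in\DD_0\text{ with }\|w\|=1.
\end{equation}
Then $C_2^2\le A^2+C_P^2$.
\end{lemma}

\begin{proof}
For bounded Lipschitz $h$, let $Q_th(x)=\inf_y\{h(y)+d^2(x,y)/(2t)\}$. This function is Lipschitz, satisfies $\inf h\le Q_th\le h$, and is nonincreasing and continuous in $t$ for the supremum norm. Kantorovich duality reads
\begin{equation}\label{eqDual}
 W_2(\nu,\mu)^2=2\sup_h\{\nu(Q_1h)-\mu(h)\},
\end{equation}
with $h$ ranging over bounded Lipschitz functions.

Fix $C>0$ with $C^2>A^2+C_P^2$, and a bounded Lipschitz $h$ with $\mu(h)<0$. For $t\in(0,1]$ and $f\in\DD$ define
\[ U_t=\frac{t\,Q_th}{2C^2}=\frac{Q_1(th)}{2C^2},\qquad q_t[f]=\EE[f]-\int U_tf^2\dd\mu. \]
We shall prove that $q_1\ge0$ on $\DD$. This suffices: for arbitrary $h$, apply it to $h-\mu(h)-\varepsilon$, let $\varepsilon\to0$ and use \eqref{eqDual} to obtain $\WI2(C)$.

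{\bf Step 1. A ground state.} Put $\theta=1-A^2/C^2>0$. By \eqref{eqA}, \eqref{eqDual} and $\mu(th)<0$,
\begin{equation}\label{eqCoercive}
 q_t[w]\ge\theta\,\EE[w]\qquad\text{for all }w\in\DD_0.
\end{equation}
Since $C_P<\infty$, the space $(\DD_0,\EE)$ is a Hilbert space, on which $q_t$ is an equivalent inner product. Therefore
\[ m(t)=\min_{w\in\DD_0}q_t[1+w] \]
is attained at some $w_t$. For $w\in\DD_0$ we have
\[ q_t[1+w]\ge-\mu(U_t)-2\|U_t\|_\infty\|w\|+\frac{\theta}{C_P}\|w\|^2. \]
Comparison with $q_t[1]=-\mu(U_t)$ gives $\|w_t\|\le2C_P\|U_t\|_\infty/\theta$. So the minimizers are bounded in $L^2(\mu)$, and $m$ is continuous on $(0,1]$. The same estimate gives
\[ m(t)\ge-\mu(U_t)-\frac{C_P}{\theta}\|U_t\|_\infty^2\ge\frac{t|\mu(h)|}{2C^2}-O(t^2), \]
so $m(t)>0$ for small $t$. By homogeneity and \eqref{eqCoercive}, $m(t)\ge0$ implies $q_t\ge0$ on all of $\DD$.

Suppose for contradiction that $m(1)<0$. Let $t\in(0,1)$ be the first zero of $m$, and write $U=U_t$ and $f=1+w_t$. Then $q_t\ge0$ and $q_t[f]=0$, whence
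\begin{equation}\label{eqEL}
 \EE(f,g)=\int Ufg\dd\mu\qquad\text{for all }g\in\DD.
\end{equation}
As $q_t[1]=-\mu(U)>0$, the function $f$ is not constant, so $\EE[f]>0$.

{\bf Step 2. Variation in time.} For $0<\varepsilon<t$ we have $q_{t-\varepsilon}[f]\ge0=q_t[f]$, that is,
\begin{equation}\label{eqTime}
 (t-\varepsilon)\int\frac{Q_{t-\varepsilon}h-Q_th}{\varepsilon}\,f^2\dd\mu\le\int Q_th\,f^2\dd\mu.
\end{equation}
The triangle inequality gives $Q_{t-\varepsilon}h(x)\ge Q_th(z)-d^2(x,z)/(2\varepsilon)$ for all $x,z$. At a point $x$ where $Q_th$ is differentiable, take $z=\exp_x(\varepsilon\nabla Q_th(x))$ to get
\[ \liminf_{\varepsilon\to0}\frac{Q_{t-\varepsilon}h(x)-Q_th(x)}{\varepsilon}\ge\frac12|\nabla Q_th(x)|^2. \]
The difference quotients are nonnegative. By Rademacher's theorem and Fatou's lemma, \eqref{eqTime} yields $\frac t2\int|\nabla Q_th|^2f^2\dd\mu\le\int Q_th\,f^2\dd\mu$. In terms of $U$, this says
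\begin{equation}\label{eqGrad}
 C^2\int|\nabla U|^2f^2\dd\mu\le\int Uf^2\dd\mu=\EE[f].
\end{equation}

{\bf Step 3. Testing with $Uf$.} Let $\psi=Uf$, which lies in $\DD$ because $U$ is bounded and Lipschitz. Taking $g=1$ in \eqref{eqEL} shows that $\psi\in\DD_0$. Next, integrate the identity
\[ |\nabla\psi|^2=f^2|\nabla U|^2+\nabla f\cdot\nabla(U^2f) \]
and use \eqref{eqEL} with $g=U^2f$. This gives $q_t[\psi]=\int|\nabla U|^2f^2\dd\mu$. Together with \eqref{eqCoercive} and \eqref{eqGrad},
\[ \theta\,\EE[\psi]\le C^{-2}\EE[f]. \]
On the other hand, two applications of the Poincar\'e inequality give
\[ \EE[f]=\int\psi f\dd\mu=\int\psi w_t\dd\mu\le C_P\,\EE[\psi]^{1/2}\EE[f]^{1/2}, \]
so $\EE[f]\le C_P^2\,\EE[\psi]$. Since $\EE[f]>0$, we conclude that $C^2-A^2=\theta C^2\le C_P^2$, contrary to the choice of $C$.
\end{proof}

\begin{remark}
If $E$ has finite diameter $D$, then \eqref{eqA} holds with $4A^2=D^2C_P$, so $C_2^2\le C_P^2+\frac14D^2C_P$. The bound that follows from \cite{Liu20} is $24C_P^2+\frac12D^2C_P$, and a constant of that form appears in \cite[Theorem 1.1]{GLNW}.
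\end{remark}

We can now prove the first three results.

\begin{proof}[Proof of Theorem \ref{thmQual}]
Clearly (1) implies (2), and (2) implies $\WI1$.

{\bf Part 1.} Assume $\WI1(C)$. By Lemma \ref{lemVar}, $a=\mu(d_0)$ is finite. Lemmas \ref{lemHardy} and \ref{lemAP} show that $\Lya(C)$ holds. Apply it to $\varphi=d_0-a$. For $0<\varepsilon<1$ we have $\varphi^2\ge(1-\varepsilon)d_0^2-a^2/\varepsilon$, which gives \eqref{eqLya} with $c=(1-\varepsilon)/(4C^2)$.

{\bf Part 2.} Assume \eqref{eqLya}. By Lemma \ref{lemAP},
\begin{equation}\label{eqHardy0}
 c\int d_0^2f^2\dd\mu\le\EE[f]+b\|f\|^2\qquad(f\in\DD).
\end{equation}
The Poincar\'e inequality follows as in \cite{BBCG}. Indeed, with $r^2=1+b/c$ and $B=B(x_0,r)$, \eqref{eqHardy0} gives
\[ \|f\|^2\le c^{-1}\EE[f]+r^2\int_Bf^2\dd\mu. \]
We apply this to $f$ minus a suitable constant, and bound the last term by the Poincar\'e inequality on a smooth bounded connected domain containing $B$. Thus $C_P<\infty$.

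Now let $w\in\DD_0$ with $\|w\|=1$, so that $1\le C_P\EE[w]$. Using \eqref{eqHardy0} for $f=w$ and $f=1$,
\[ W_2(w^2\mu,\mu)\le\|d_0w\|+\|d_0\|\le2\Big(\frac{1+bC_P}{c}\,\EE[w]\Big)^{1/2}. \]
Lemma \ref{lemTight} gives $C_2^2\le C_P^2+(1+bC_P)/c$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmMain} and \ref{thmLya}]
We have just seen that $\WI1(C)$ implies $\Lya(C)$.

{\bf Part 1. Lower bounds.} The bound $C_1\le C_2$ is immediate. For completeness we recall why $\WI2(C)$ implies $\PI(C)$. Let $g$ have mean zero and differ by a constant from a function in $C_c^\infty(E)$. Take $h=2C\varepsilon g$ and $f=1+\varepsilon g$. Then $Q_1h=h-\frac12|\nabla h|^2+O(\varepsilon^3)$ uniformly, and $2\int Q_1h\,f^2\dd\mu\le4C^2\EE[f]$ by \eqref{eqDual}. The terms of order $\varepsilon^2$ give $8C\|g\|^2-4C^2\EE[g]\le4C^2\EE[g]$, which is $\PI(C)$. This also proves the first implication displayed in Theorem \ref{thmLya}.

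{\bf Part 2. Upper bounds.} We claim that
\begin{equation}\label{eqClaim}
 \Lya(K),\quad\PI(P),\quad\sigma^2\le\min\{K,P\}\qquad\Longrightarrow\qquad C_2\le K+P.
\end{equation}
By Lemma \ref{lemVar}, the choice $(K,P)=(C_1,C_P)$ then gives Theorem \ref{thmMain}, and the choice $K=P=C$ finishes Theorem \ref{thmLya}.

By Lemma \ref{lemAP}, $\Lya(K)$ gives \eqref{eqHardy} with $C=K$. Let $w\in\DD_0$ with $\|w\|=1$. The measures $\mu$ and $w^2\mu$ have finite second moments by Lemma \ref{lemVar} and \eqref{eqHardy}. Apply \eqref{eqCoup1} with $\varphi\in\Lip_0$, and then use $1\le P\EE[w]$:
\[ W_2(w^2\mu,\mu)\le\big(4K^2\EE[w]+2K\big)^{1/2}+\sigma\le B\,\EE[w]^{1/2}, \]
where
\begin{equation}\label{eqB}
 B=\sqrt{4K^2+2KP}+\sigma\sqrt P.
\end{equation}
Since $\sigma^2\le\min\{K,P\}$, we have $\sigma^2P\le KP$ and $\sigma^2P(4K^2+2KP)\le6K^2P^2$. Hence
\begin{equation}\label{eqB2}
 B^2\le4K^2+(3+2\sqrt6)KP\le4K^2+8KP.
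\end{equation}
Lemma \ref{lemTight} now gives $C_2^2\le B^2/4+P^2\le(K+P)^2$, which proves \eqref{eqClaim}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corContr}]
We bound $C_P$ and $C_1$ in the standard way, compare \cite[Theorem 3.1]{GLWW}. Let $g$ be bounded and $1$-Lipschitz. Then $\EE[e^{t\LL}g]\le K^2e^{-2\kappa t}$ for all $t>0$, so the spectral measure of $-\LL$ at $g$ does not charge $(0,\kappa)$. Multiples of such $g$ are dense in $L^2(\mu)$, and the kernel of $\LL$ consists of the constants. Thus $C_P\le1/\kappa$.

For bounded $f\in\DD$ with $\|f\|=1$,
\[ \int gf^2\dd\mu-\mu(g)=\int_0^\infty\EE(e^{t\LL}g,f^2)\dd t\le\frac{2K}{\kappa}\,\EE[f]^{1/2}. \]
This extends to all $f\in\DD$ with $\|f\|=1$ by density, so $C_1\le K/\kappa$. Theorem \ref{thmMain} gives the bound on $C_2$. Finally, for $V\in C^1$ the inequality $\WI2(C)$ implies $W_2(\nu,\mu)^2\le2CH(\nu|\mu)$ by \cite[Theorem 2.4]{GLWW}.
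\end{proof}

\section{Stability of $\WI2$}\label{secStable}

The Hardy and Poincar\'e inequalities pass directly to $\tilde\mu$. The freedom to choose the constant in Lemma \ref{lemCoupling} lets us keep centering with respect to $\mu$.

\begin{proof}[Proof of Theorem \ref{thmStable}]
Let $C_1,C_P,\sigma$ refer to $\mu$, and assume that they are finite. Write $\tilde\EE$ for the energy of $\tilde\mu$. With $a=\inf\omega\le1$ we have $a\le\omega\le Ma\le M$. Consequently
\[ \Var_{\tilde\mu}(g)\le\int(g-\mu(g))^2\dd\tilde\mu\le MC_P\,\tilde\EE[g]. \]
For $1$-Lipschitz $\varphi$ with $\mu(\varphi)=0$, Lemmas \ref{lemVar} and \ref{lemHardy} give in the same way
\[ \tilde\mu(\varphi^2)\le M\sigma^2,\qquad \int\varphi^2w^2\dd\tilde\mu\le M\big(4C_1^2\tilde\EE[w]+2C_1\tilde\mu(w^2)\big). \]
Let $\tilde\mu(w)=0$ and $\tilde\mu(w^2)=1$, so that $1\le MC_P\tilde\EE[w]$. Apply \eqref{eqCoup1} to the pair $(w^2\tilde\mu,\tilde\mu)$, with the potential normalized by $\mu(\varphi)=0$. We obtain
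\[ W_2(w^2\tilde\mu,\tilde\mu)\le\Big(\sqrt{4MC_1^2+2M^2C_1C_P}+M\sigma\sqrt{C_P}\Big)\tilde\EE[w]^{1/2}\le MB\,\tilde\EE[w]^{1/2}, \]
where $B$ is given by \eqref{eqB} with $(K,P)=(C_1,C_P)$. Lemma \ref{lemTight} for $\tilde\mu$ and \eqref{eqB2} yield
\[ C_2(\tilde\mu)^2\le M^2(B^2/4+C_P^2)\le M^2(C_1+C_P)^2. \]
The second inequality of the theorem follows from the lower bound in Theorem \ref{thmMain}.
\end{proof}

\section{Sharpness of the constants}\label{secSharp}

We give three examples, and then prove the refined upper bound in Theorem \ref{thmSharp}.

\subsection{Three examples}

\begin{example}\label{exGauss}
Let $\mu$ be the standard Gaussian measure on $\RR$, so that $C_1=C_2=1$. For $f=ge^{x^2/4}$ with $g\in C_c^\infty(\RR)$,
\[ \EE[f]+\int(b-cx^2)f^2\dd\mu=\frac1{\sqrt{2\pi}}\int\Big(g'^2+\big((\tfrac14-c)x^2+b-\tfrac12\big)g^2\Big)\dd x. \]
Nonnegativity for all $g$ forces $c\le\frac14$, and forces $b\ge\frac12$ when $c=\frac14$. By Lemma \ref{lemAP}, the bound on $c$ in Theorem \ref{thmQual} and the constants in $\Lya(C)$ are therefore sharp.

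Next, let $\nu=(1-\varepsilon)\mu+\varepsilon\mu(\cdot-a)$. By convexity $I(\nu|\mu)\le\varepsilon a^2/4$. For large $a$ we have $\nu(x>a)\ge\varepsilon/2$ and $\mu(x>a/2)\le\varepsilon/4$, so $W_p(\nu,\mu)^p\ge\frac\varepsilon4(a/2)^p$. Letting $\varepsilon\to0$ shows that $\WI{p}$ fails for every $p>2$.
\end{example}

\begin{example}\label{exCircle}
On $E=\RR/4\mathbb{Z}$, let $\mu_M$ have density proportional to $1/M$ on $[0,1]\cup[2,3]$ and to $1$ elsewhere. Consider the continuous function that equals $1$ on $[1,2]$, equals $-1$ on $[3,4]$ and is affine on the other two arcs. It has mean zero and shows that $C_P\ge M/4$.

Every $\varphi\in\Lip_0$ satisfies $|\varphi|\le2$. For $\|f\|=1$ and $a=\mu_M(f)$, it follows that
\[ \int\varphi f^2\dd\mu_M=\int\varphi(f-a)(f+a)\dd\mu_M\le4\big(C_P\EE[f]\big)^{1/2}. \]
Hence $C_1\le2\sqrt{C_P}$, and $C_1/C_P\to0$ as $M\to\infty$. Since $C_2\ge C_P$, we must have $\beta\ge1$ in Theorem \ref{thmSharp}(1). Also $C_2(\mu_M)\ge M/4$, while $\mu_M$ is a perturbation with ratio $M$ of the fixed measure $\mu_1$, for which $C_2<\infty$. So the growth in Theorem \ref{thmStable} is of the right order.
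\end{example}

\begin{example}\label{exLine}
On $\RR$, let $V$ be even and locally Lipschitz, with $V'(x)=\max\{R,x\}$ for $x>0$. We claim that
\begin{equation}\label{eqEx}
 C_P\le\frac4{R^2},\qquad C_1\le1,\qquad C_2\ge1+\frac{1-o(1)}{R^2}\quad(R\to\infty).
\end{equation}

For bounded Lipschitz $g$ with $g(0)=0$, integration by parts gives
\[ R\int_0^\infty g^2\dd\mu\le\int_0^\infty g^2V'\dd\mu=2\int_0^\infty gg'\dd\mu. \]
The same argument applies on the negative half-line, and the bound on $C_P$ follows by Cauchy-Schwarz.

For $\varphi\in\Lip_0$, put $F(x)=\int_x^\infty\varphi\dd\mu$. The functions $t\mapsto t\pm\varphi(t)$ are nondecreasing and have mean zero. Therefore
\[ |F(x)|\le\int_x^\infty t\dd\mu(t)=\int_{|x|}^\infty t\dd\mu(t)\le\int_{|x|}^\infty V'\dd\mu=e^{-V(x)}. \]
For $f\in C_c^\infty(\RR)$ we get $\int\varphi f^2\dd\mu=2\int Fff'\dd x\le2\|f\|\,\EE[f]^{1/2}$, so $C_1\le1$.

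Finally, fix $g_0\in C_c^\infty((0,1))$ with $\int g_0^2\dd x=1$. Let $\nu=g^2\mathrm{d}x$, where $g(x)=R^{-1/4}g_0((x-R)/\sqrt R)$. On the support of $g$ we have $V'(x)=x$, so
\[ 4I(\nu|\mu)=\int(2g'+xg)^2\dd x=\nu(x^2)-2+O(1/R). \]
The standard deviations of $\nu$ and $\mu$ are at most $\sqrt R$ and $2/R$, and $\mu$ is centered. So every coupling $\pi$ has $\int xy\dd\pi\le2/\sqrt R$, and
\[ W_2(\nu,\mu)^2\ge\nu(x^2)-4/\sqrt R. \]
As $\nu(x^2)=(1+o(1))R^2$, we obtain $C_2^2\ge1+(2-o(1))/R^2$. This proves \eqref{eqEx}.

By \eqref{eqEx} and Theorem \ref{thmMain}, $C_1\to1$ and $C_2\to1$, whereas $C_P\to0$. So $\alpha\ge1$ in Theorem \ref{thmSharp}(1). Moreover,
\begin{equation}\label{eqQuarter}
 \liminf_{R\to\infty}\frac{C_2-C_1}{C_P}\ge\frac14.
\end{equation}
In particular $C_2^2>C_1^2+C_P^2$ for large $R$.
\end{example}

\subsection{The second-order term}

The proof of Theorem \ref{thmMain} loses in the cross term of \eqref{eqCoup1}. When $C_P$ is small, we can reduce this loss by localizing $\nu$ before coupling it with $\mu$.

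\begin{proof}[Proof of Theorem \ref{thmSharp}]
Part (1) was shown in Examples \ref{exCircle} and \ref{exLine}. In view of \eqref{eqQuarter}, only the upper bound in part (2) remains.

Multiplying the distance by $\lambda$ multiplies $C_1$, $C_2$ and $C_P$ by $\lambda^2$. We may thus assume that $C_1=1$ and $\delta:=C_P\le1$. Let $w\in\DD_0$ with $\|w\|=1$, and put
\[ \nu=w^2\mu,\qquad J=\EE[w],\qquad N=\delta J\ge1. \]
We claim that
\begin{equation}\label{eqRefined}
 W_2(\nu,\mu)^2\le4J+(2+9\delta^{1/3})N.
\end{equation}
We may suppose that $W_2(\nu,\mu)^2\ge4J$. Let $\varphi\in\Lip_0$ be the potential of Lemma \ref{lemCoupling} for $(\nu,\mu)$. We have $\mu(\varphi^2)\le\delta$ by Lemma \ref{lemVar}, and $\nu(\varphi^2)\le4J+2\le6J$ by Lemma \ref{lemHardy}. So \eqref{eqCoup2} gives
\begin{equation}\label{eqLower}
 \nu(\varphi^2)\ge4J-\delta-2\sqrt{6N}\ge4J-6N.
\end{equation}

Define $w_s$ by \eqref{eqLoc0} with this $\varphi$ and with $\tau=\delta^{-1/3}\ge1$. Set $p(s)=\|w_s\|^2>0$ and $\nu_s=w_s^2\mu/p(s)$. By \eqref{eqLoc}, $p$ is a probability density on $\RR$, we have $\nu=\int\nu_s\,p(s)\dd s$, and
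\[ \int\big(4I(\nu_s|\mu)+2\big)p(s)\dd s\le4J+2+\tau^{-1}. \]
Since $W_1(\nu_s,\mu)^2\ge\nu_s(\varphi)^2\ge\nu_s(2s\varphi-s^2)$, \eqref{eqLoc} and \eqref{eqLower} also give
\[ \int W_1(\nu_s,\mu)^2p(s)\dd s\ge\nu(\varphi^2)-\tau\ge4J-6N-\tau. \]
For each $s$, apply \eqref{eqCoup2} to $(\nu_s,\mu)$ with the potential of that pair, and use Lemmas \ref{lemVar} and \ref{lemHardy}:
\[ W_2(\nu_s,\mu)^2\le4I(\nu_s|\mu)+2+\delta+2\sqrt\delta\,\big(4I(\nu_s|\mu)+2-W_1(\nu_s,\mu)^2\big)^{1/2}. \]
By \eqref{eqDual}, $W_2(\cdot,\mu)^2$ is convex under mixtures. Averaging in $s$ and using Jensen's inequality, we find
\begin{align*}
 W_2(\nu,\mu)^2&\le4J+2+\tau^{-1}+\delta+2\sqrt\delta\,\big(2+\tau^{-1}+6N+\tau\big)^{1/2}\\
 &\le4J+2+2\delta^{1/3}+2\sqrt{10N\delta\tau}.
\end{align*}
Since $\delta\tau=\delta^{2/3}$ and $N\ge1$, this proves \eqref{eqRefined}.

Thus \eqref{eqA} holds with $A^2=1+\frac12\delta+\frac94\delta^{4/3}$. Lemma \ref{lemTight} gives $C_2^2\le1+\frac12\delta+\frac{13}4\delta^{4/3}$, and hence $C_2\le1+\frac14\delta+2\delta^{4/3}$.
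\end{proof}

\end{document}
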